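# Hyperimmunity alone characterizes full abstraction for $\mathcal H^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuvart proved that an extensional K-model is fully abstract for $\mathcal H^*$ if and only if it is hyperimmune, provided that the model is test-sensible (equivalently, approximable). We remove this hypothesis from both directions. We also extend the characterization from prime algebraic lattices to all reflexive Scott domains, continuous lattices and FS-domains, and to the stable, strongly stable and relational semantics. The proof rests on two new approximation theorems. As a by-product, no nontrivial model in these classes has a recursively enumerable equational theory.

## 1. Introduction

Write $M\sqsubseteq N$ if, for every context $C$, solvability of $C[M]$ implies solvability of $C[N]$. The associated equivalence is the λ-theory $\mathcal H^*$. A model is *fully abstract* if its equational theory is $\mathcal H^*$. It is *inequationally fully abstract* if the preorder it induces on terms is $\sqsubseteq$.

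### Previous results

Hyland [Hy] and Wadsworth [Wa] proved that Scott's $D_\infty$ is fully abstract. More general sufficient conditions were given in [Go, DFH, Ma].

The first characterization is due to Breuvart [Br14, Br16, Br18a]. In an extensional K-model, each element $\alpha$ of the web unfolds uniquely, for every $n$, as $a_1(\alpha)\to\dots\to a_n(\alpha)\to\alpha'$, where the $a_i(\alpha)$ are finite antichains. The model is *hyperimmune* if there are no recursive $g:\mathbb N\to\mathbb N$ and infinite sequence $(\alpha_d)$ such that, for all $d$,
$$\alpha_{d+1}\in a_1(\alpha_d)\cup\dots\cup a_{g(d)}(\alpha_d).\tag{1}$$

Breuvart shows that hyperimmunity, full abstraction and inequational full abstraction coincide for extensional K-models that are *approximable* [Br16] or *test-sensible* [Br18a]. These two hypotheses are equivalent [Br18b]. They are often omitted when the result is summarized, but they are part of the theorems and are used in both directions. They fail in some extensional K-models, such as Park's. For sufficient conditions for approximability and sensibility, see [Br18b, DDGH].

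Breuvart, Manzonetto and Ruoppolo [BMR] proved the analogous characterization for relational graph models, where approximability always holds. To our knowledge these are the strongest characterizations previously available.

### New results

**Theorem 1.** For every extensional K-model, the following are equivalent: hyperimmunity, inequational full abstraction, full abstraction. Each implies approximability. The same statement holds for every extensional reflexive coherence space in the stable semantics.

This is a case of a theorem that needs no web. For $g:\mathbb N\to\mathbb N$ put $g_d(n)=g(d+n)$, and define
$$R_n(u)=\lambda x y_1\dots y_n.\,x\,(u y_1)\cdots(u y_n),$$
$$J_{g,0}=\bot,\qquad J_{g,k+1}=R_{g(0)}(J_{g_1,k}).$$
Call an extensional model *hyperimmune* if
$$\bigsqcup_k J_{g,k}=\mathsf I\tag{2}$$
for every recursive $g$. Section 6 shows that this agrees with Breuvart's definition on K-models.

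Section 2 defines the class of *finitary* models. It contains the nontrivial reflexive objects among:

- FS-domains with Scott-continuous maps, hence all Scott domains, bifinite domains and continuous lattices;
- coherence spaces and dI-domains with stable maps;
- hypercoherences with strongly stable maps;
- sets, in the relational semantics.

**Theorem 2 (main theorem).** For a finitary model $D$, the following are equivalent:

1. $D$ is fully abstract.
2. $D$ is inequationally fully abstract.
3. $D$ is extensional and hyperimmune.

The new ingredients are the next two theorems. Here $\mathcal B$ is the theory of Böhm-tree equality, and $\mathrm{Th}(D)$ is the equational theory of $D$.

**Theorem 3.** A finitary model $D$, extensional or not, is approximable if and only if $\mathcal B\subseteq\mathrm{Th}(D)$.

**Theorem 4.** An extensional finitary model that satisfies (2) for every *constant* function $g$ is approximable.

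The method of Theorem 3 has a further consequence. Let $\mathcal H$ be the least λ-theory equating all unsolvable terms.

**Theorem 5.** The theory of a finitary model is not recursively enumerable. It is none of $\lambda\beta$, $\lambda\beta\eta$, $\mathcal H$, $\mathcal H\eta$.

This proves Conjecture 1 of Berline, Manzonetto and Salibra [BMS] for the classes above, including all graph models. It also gives a negative answer to Honsell's problem [Ho] for these classes. Earlier partial results concern effective models and graph models [BMS], and extensional Scott domains [CS]. We make no claim about arbitrary reflexive cpos.

## 2. Setting

### Syntax

We follow [Bar]. We write $\mathsf I=\lambda x.x$, $\Theta$ for Turing's fixed point combinator, $\underline n$ for Church numerals, and $\mathsf S$ for their successor. The numeral of the code of $M$ is $\ulcorner M\urcorner$, and $\twoheadrightarrow$ is β-reduction. Recall that $\Theta F\twoheadrightarrow F(\Theta F)$, that $\mathcal H\subseteq\mathcal B\subseteq\mathcal H^*$, and that $\mathcal H^*$ contains η-conversion.

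We use three classical facts. The first two are part of the Hyland–Wadsworth description of $\sqsubseteq$ ([Hy, Wa]; [Bar, §§10.4, 16.2, 19.2]). The third is λ-definability ([Bar, Ch. 8]).

**(S1)** Suppose $M\sqsubseteq N$ and $M$ has head normal form $\lambda\vec x.\,yM_1\cdots M_m$. Then
$$N=_{\beta\eta}\lambda\vec x z_1\dots z_r.\,yN_1\cdots N_mZ_1\cdots Z_r$$
for some $r\ge0$ and fresh $z_j$, with $M_i\sqsubseteq N_i$ and $z_j\sqsubseteq Z_j$. If $M$ is a variable $y$, the principal head normal form of $N$ is itself of the form $\lambda z_1\dots z_r.\,yZ_1\cdots Z_r$ with $z_j\sqsubseteq Z_j$.

**(S2)** A term whose Böhm tree is a possibly infinite η-expansion of a variable $x$ equals $x$ in $\mathcal H^*$.

**(S3)** Let $n\mapsto P_n$ be a partial recursive map from numbers to closed terms. There is a closed term $G$ such that $G\underline n=_\beta P_n$ when $P_n$ is defined, and $G\underline n$ is unsolvable otherwise. One can compute $G$ from an index of the map.

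### Models

A *model* is a λ-algebra $D$ with at least two elements, whose carrier is a dcpo with least element $\bot$ and whose application is Scott-continuous. Thus every closed term $M$ with constants from $D$ has a value $[\![M]\!]\in D$, and evaluation respects application and β-conversion. The points of a nontrivial reflexive object in any of the categories above form a model [Bar, §5.5]. Terms without constants are called *pure*.

For terms with constants, write $M\le N$ if $[\![\lambda\vec x.M]\!]\le[\![\lambda\vec x.N]\!]$, where $\vec x$ includes all their free variables. Write $M\approx N$ if $M\le N\le M$. Directed suprema of terms are defined through closures in the same way. The restriction of $\approx$ to pure terms is $\mathrm{Th}(D)$.

These notions do not depend on $\vec x$, and contexts and substitutions preserve both $\le$ and directed suprema. Indeed, $M=_\beta(\lambda\vec x.M)\vec x$ reduces these claims to the replacement of a closed term $P$ inside another term. For that case use
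$$\lambda\vec y.\,N[P/u]=_\beta(\lambda u\vec y.N)P$$
and the continuity of application. For the same reason we may identify a closed term with its value.

One consequence is used repeatedly. If $a\le\mathsf I$, then replacing a subterm $aX$ by $X$ can only increase a term. We call this *deleting* $a$.

A model is *strict* if $\lambda x.\bot\approx\bot$. In a strict model, $\bot\le M$ and $\bot M\approx\bot$ for every term $M$. A model is *extensional* if it is strict and $\lambda y.xy\approx x$. For reflexive objects in the categories above, η already implies strictness, because abstraction is then an order isomorphism. So for them this is the usual notion.

For pure $M$, define $M^{(k)}$ as follows. It is $\bot$ if $k=0$ or $M$ is unsolvable. If $M$ has principal head normal form $\lambda\vec x.\,yM_1\cdots M_m$, then
$$M^{(k+1)}=\lambda\vec x.\,yM_1^{(k)}\cdots M_m^{(k)}.$$
The sequence $(M^{(k)})_k$ determines, and is determined by, the Böhm tree of $M$. In a strict model it is increasing, $M^{(k)}\le M$, and $(\lambda\vec x.M)^{(k)}\approx\lambda\vec x.M^{(k)}$.

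A model is *approximable* if it is strict and $M\approx\bigsqcup_kM^{(k)}$ for every pure $M$. It suffices to check closed $M$.

In an extensional model, $R_n(u)$ is monotone in $u$, and
$$u\le\mathsf I\quad\Longrightarrow\quad\mathsf I=R_0(u)\ge R_1(u)\ge R_2(u)\ge\cdots.\tag{3}$$
To see this, delete the last $u$ and η-contract. By induction, the sequence $(J_{g,k})_k$ is increasing and bounded by $\mathsf I$.

### Finitary models

**Definition 6.** An element $p\le\mathsf I$ is *finitely separated* if $D$ can be partitioned into finitely many classes such that, whenever $a$ and $b$ lie in the same class:

- **(F1)** $pa\le b$;
- **(F2)** if $a,b\le\mathsf I$, then $p(a(px))\le bx$, where $x$ is a variable.

A model is *finitary* if $\mathsf I=\bigsqcup\mathcal P$ for some directed set $\mathcal P$ of finitely separated elements.

**Proposition 7.** The models listed before Theorem 2 are finitary.

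*Proof.* In an FS-domain, the identity is by definition a directed supremum of continuous maps $f$ with the following property: there is a finite set $\Sigma$ such that for each $d$ some $s\in\Sigma$ satisfies $f(d)\le s\le d$. Let $p$ be the abstraction of such an $f$. Classify $a\in D$ by the two sets
$$\{s\in\Sigma:s\le a\},\qquad\{(s,t)\in\Sigma^2:t\le as\}.$$
Let $a,b$ be in the same class. If $f(a)\le s\le a$ with $s\in\Sigma$, then $s\le b$, which gives (F1). Given $d\in D$, choose $s,t\in\Sigma$ with $f(d)\le s\le d$ and $f(as)\le t\le as$. Then
$$f(a\,f(d))\le f(as)\le t\le bs\le bd.$$
The order on functions is pointwise, so (F2) follows.

In the stable, strongly stable and relational semantics, morphisms are ordered by inclusion of their traces. Let $\Sigma$ be a finite set of tokens (for a dI-domain, a finite downward closed set of primes). Let $f$ be the restriction of the identity to $\Sigma$, so that $f(a)=a\cap\Sigma$ on points. These morphisms form a directed family whose supremum is the identity. Each has finite trace, so only finitely many morphisms lie below it.

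Write $\hat a$ for the endomorphism represented by $a$. Classify $a$ by $f(a)$, by whether $a\le\mathsf I$, and, if so, by the morphism $f\circ\hat a\circ f\le f$. For $a,b$ in the same class we get $f(a)=f(b)\le b$. If moreover $a,b\le\mathsf I$, then $f\circ\hat a\circ f=f\circ\hat b\circ f\le\hat b$. So the abstraction of $f$ is finitely separated. ∎

*Remark.* The first case covers every reflexive, countably based, continuous pointed dcpo. The retracts of such a domain form a cartesian closed full subcategory of the countably based continuous pointed dcpos, and every such subcategory consists of FS-domains [Ju].

## 3. Böhm-tree equality forces approximation

Let $D$ be finitary, and fix $\mathcal P$ as in Definition 6. The idea is that a finitely separated element confuses some numeral $\underline n$ with another numeral. It therefore cannot confirm that $n=n$. Inserting such tests into a term leaves its Böhm tree unchanged but bounds its value.

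Let $Q$ be a closed pure term such that, for variables $a,b$, the term $Q\,\underline n\,\underline m\,a\,b$ reduces to $a$ if $n=m$ and to $b$ otherwise.

**Lemma 8 (guard lemma).** Let $M,N,Z$ be terms, possibly with constants. Suppose that for every $n$ there are a one-hole context $C_n$ and a term $A_n$ such that
$$M\twoheadrightarrow C_n[Q\,\underline n\,\underline n\,A_n\,Z]\qquad\text{and}\qquad C_n[Z]\le N.$$
Then $M\le N$.

*Proof.* For $p\in\mathcal P$, define a translation that fixes variables and constants and satisfies
$$(\lambda x.X)^p=\lambda x.X^p,\qquad(XY)^p=X^p\,(p\,Y^p).$$
By continuity, $M\approx\bigsqcup_{p\in\mathcal P}M^p$. The translation commutes with substitution, so
$$((\lambda x.X)Y)^p\approx X^p[pY^p/x]\le X^p[Y^p/x]=(X[Y/x])^p.$$
Hence $X\twoheadrightarrow X'$ implies $X^p\le X'^p$.

Fix $p$. There are finitely many classes, so there are $n\ne m$ with $\underline n$ and $\underline m$ in the same class. By (F1), $p\,\underline n\le\underline m$. Deleting all the inserted occurrences of $p$ but one, we obtain
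$$\begin{aligned}
M^p&\le\big(C_n[Q\,\underline n\,\underline n\,A_n\,Z]\big)^p\\
&\le C_n[Q\,\underline n\,(p\,\underline n)\,A_n\,Z]\\
&\le C_n[Q\,\underline n\,\underline m\,A_n\,Z]\approx C_n[Z]\le N.
\end{aligned}$$
Take the supremum over $p$. ∎

Finite interpretations that increase along reduction were used by Selinger [Se] to distinguish unsolvable terms. The translation $X^p$ is of this kind.

To insert the tests, put
$$W_{T,Z}=\Theta\big(\lambda w\,i.\ Q\,i\,i\,(T\,i\,(w\,(\mathsf S\,i)))\,Z\big),$$
with $w,i$ fresh. Then
$$W_{T,Z}\,\underline n\ \twoheadrightarrow\ Q\,\underline n\,\underline n\,\big(T\,\underline n\,(W_{T,Z}\,\underline{n+1})\big)\,Z\ \twoheadrightarrow\ T\,\underline n\,(W_{T,Z}\,\underline{n+1}).\tag{4}$$
For variables $f,z$, let $V(f,z)=W_{\lambda i.f,\,z}\,\underline0$.

**Lemma 9.** The terms $V(f,z)$ and $\Theta f$ have the same Böhm tree. For every $a\in D$, we have $V(a,\bot)\approx\bigsqcup_na^n\bot$.

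*Proof.* By (4), for every $n$ there is $A_n$ with
$$V(f,z)\twoheadrightarrow f^n(Q\,\underline n\,\underline n\,A_n\,z).$$
This gives the first claim, and also $a^n\bot\le V(a,\bot)$ for all $n$. The opposite inequality is Lemma 8 with $C_n=a^n[\ ]$ and $Z=\bot$. ∎

**Proof of Theorem 3.** An approximable model clearly equates terms with the same Böhm tree. Conversely, assume $\mathcal B\subseteq\mathrm{Th}(D)$. Then $\Theta f\approx V(f,z)$. Substituting $a$ for $f$ and $\bot$ for $z$ gives
$$\Theta a\approx\bigsqcup_n a^n\bot\qquad(a\in D).\tag{5}$$
In particular $\Theta\mathsf I\approx\bot$. Since $\Theta\mathsf I$ is unsolvable, $M\approx\bot$ for every unsolvable $M$. It follows that $\lambda x.\bot\approx\lambda x.\Omega\approx\bot$, so $D$ is strict.

We now express every Böhm tree through a single fixed point, as in the definability theorem for Böhm trees [Bar, §10.1]. Let $M$ be closed and pure, with principal head normal form $\lambda\vec x.\,yM_1\cdots M_m$. Put $\widehat M_j=\lambda\vec x.M_j$ and
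$$P_M=\lambda r\,\vec x.\ y\,(r\,\ulcorner\widehat M_1\urcorner\,\vec x)\cdots(r\,\ulcorner\widehat M_m\urcorner\,\vec x).$$
By (S3) there is a closed $G$ such that, for closed $M$, the term $G\ulcorner M\urcorner$ is β-equal to $P_M$ if $M$ is solvable and is unsolvable otherwise. Let $F=\lambda r\,c.\,G\,c\,r$. We claim that, for all closed pure $M$ and all $k$,
$$(\Theta F\,\ulcorner M\urcorner)^{(k)}=M^{(k)},\qquad(F^k\bot)\,\ulcorner M\urcorner\approx M^{(k)}.\tag{6}$$

Both statements are immediate when $k=0$ or $M$ is unsolvable. Otherwise, for any closed $X$,
$$F\,X\,\ulcorner M\urcorner=_\beta\lambda\vec x.\ y\,(X\ulcorner\widehat M_1\urcorner\vec x)\cdots(X\ulcorner\widehat M_m\urcorner\vec x).$$
The induction hypothesis for $k$, applied to the closed terms $\widehat M_j$, gives
$$(\Theta F\ulcorner\widehat M_j\urcorner\vec x)^{(k)}=M_j^{(k)},\qquad(F^k\bot)\ulcorner\widehat M_j\urcorner\vec x\approx M_j^{(k)}.$$
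Taking $X=\Theta F$ and $X=F^k\bot$ proves (6) for $k+1$.

By (6), $M$ and $\Theta F\ulcorner M\urcorner$ have the same Böhm tree. Using (5) and (6),
$$M\approx\Theta F\ulcorner M\urcorner\approx\bigsqcup_k(F^k\bot)\ulcorner M\urcorner\approx\bigsqcup_kM^{(k)}.\qquad∎$$

## 4. Hyperimmunity forces approximation

We prove Theorem 4. Let $D$ be extensional and finitary.

The usual proof for $D_\infty$ uses projections that control all the arguments of a function. The element $J_{g,k}$ controls only the first $g(0)$ arguments, and each application uses up one of them. The next lemma repairs this loss: up to $p$, controlling $n$ arguments is as good as controlling $n+1$, for some $n$ bounded in terms of $p$ alone.

Fix a finitely separated $p$ whose partition has $N$ classes. Write $J_{N,k}$ for $J_{g,k}$ when $g$ is constantly $N$.

**Lemma 10.** There are elements $e_k\in D$ with $e_0=\bot$ and $J_{N,k}\le e_k\le\mathsf I$ such that, with $\ell_k=\lambda x.\,p(e_k(px))$,
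$$\ell_{k+1}\,X\,Y\le e_{k+1}\big(X\,(e_kY)\big)\qquad\text{for all terms }X,Y.\tag{7}$$

*Proof.* Suppose $e_k$ has been constructed. By (3), the elements $R_0(e_k),\dots,R_N(e_k)$ are decreasing and below $\mathsf I$. Two of them, with indices $n<n'\le N$, lie in the same class. Put $e_{k+1}=R_n(e_k)$. Then
$$J_{N,k+1}=R_N(J_{N,k})\le R_N(e_k)\le e_{k+1}\le\mathsf I.$$
By (F2) and (3),
$$\ell_{k+1}X\le R_{n'}(e_k)X\le R_{n+1}(e_k)X.$$
Finally, $R_{n+1}(e_k)\,X\,Y=_\beta R_n(e_k)\big(X(e_kY)\big)$. ∎

The sequence $(e_k)$ need not be increasing, and we do not use any such property.

### A labelled calculus

We use a variant of the labelled calculus of Hyland and Wadsworth. In our variant, a contraction decrements the label passed to the argument but not the label passed to the result.

A *labelled term* is a pure term with one natural number at each node:
$$L::=x^k\mid(\lambda x.L)^k\mid(L\,L')^k.$$
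Let $L{\restriction}j$ be $L$ with its root label $k$ replaced by $\min(j,k)$. Substitution is defined by $x^k[B/x]=B{\restriction}k$, and as usual in the other cases. Reduction is the contextual closure of
$$\big((\lambda x.A)^{j+1}\,B\big)^k\ \longrightarrow\ \big(A[(B{\restriction}j)/x]\big){\restriction}\min(j+1,k).\tag{8}$$

Erasing labels turns each step into a β-step. By inspection of (8), $L\to L'$ implies $L{\restriction}j\to L'{\restriction}j$.

Let $\deg L$ be the root label of $L$ if $L$ is an abstraction, and $0$ otherwise. A term is normal exactly when the function part of each of its applications has degree $0$. In particular, $L{\restriction}j$ is normal whenever $L$ is.

**Lemma 11.** Every labelled term reduces to a normal one.

*Proof.* We use the standard method of hereditary substitution.

*Claim.* If $A,B$ are normal and $\deg B\le k$, then $A[B/x]$ reduces to a normal $C$ with $\deg C\le\max(k,\deg A)$.

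We argue by induction on $k$, and then on $A$. If $A$ is a variable, $A[B/x]$ is already such a $C$. If $A$ is an abstraction, apply the inner induction hypothesis to its body.

Let $A=(A_1A_2)^i$. Then $\deg A_1=0$. By the inner hypothesis, $A[B/x]$ reduces to $(C_1C_2)^i$ with $C_1,C_2$ normal and $\deg C_1\le k$. If $\deg C_1=0$, we are done. Otherwise $C_1=(\lambda y.A')^{j+1}$ with $j<k$, and one step gives
$$\big(A'[(C_2{\restriction}j)/y]\big){\restriction}\min(j+1,i).$$
Here $A'$ and $C_2{\restriction}j$ are normal, and $\deg(C_2{\restriction}j)\le j<k$. By the outer hypothesis, $A'[(C_2{\restriction}j)/y]$ reduces to a normal $C'$. Take $C=C'{\restriction}\min(j+1,i)$, whose degree is at most $j+1\le k$. This proves the claim.

The lemma follows by induction on the term. For an application, first normalize both parts. If the result is a redex, contract it and apply the claim. ∎

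Interpret labelled terms as terms with constants:
$$|x^k|=\ell_k\,x,\qquad|(\lambda x.A)^k|=\ell_k(\lambda x.|A|),\qquad|(AB)^k|=\ell_k(|A|\,|B|).$$

**Lemma 12.** If $L\to L'$, then $|L|\le|L'|$.

*Proof.* First we show that, for every labelled $B$ and all $i,j$,
$$\ell_i(e_j|B|)\le\big|B{\restriction}\min(i,j)\big|.\tag{9}$$
Write $|B|=\ell_kX$, where $k$ is the root label. The left side is β-equal to
$$p(e_i(p(e_j(p(e_k(pX)))))).$$
All seven operators are below $\mathsf I$. For $m=\min(i,j,k)$, delete all but a consecutive triple $p,e_m,p$. This leaves $\ell_mX$, which is the right side of (9).

Applying (9) at each occurrence of $x$ in $A$ gives
$$|A|\big[e_j|B|/x\big]\le\big|A[(B{\restriction}j)/x]\big|.$$
Now use (7), this inequality, and (9), in that order:
$$\begin{aligned}
\big|((\lambda x.A)^{j+1}B)^k\big|&=\ell_k\big(\ell_{j+1}\,(\lambda x.|A|)\,|B|\big)\\
&\le\ell_k\big(e_{j+1}(|A|[e_j|B|/x])\big)\\
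&\le\ell_k\big(e_{j+1}\,|A[(B{\restriction}j)/x]|\big)\\
&\le\big|(A[(B{\restriction}j)/x]){\restriction}\min(j+1,k)\big|.
\end{aligned}$$
Steps inside a term follow because contexts preserve $\le$. ∎

**Lemma 13.** If $C$ is normal and $C^\circ$ is its underlying pure term, then $|C|\le(C^\circ)^{(h)}$ for all sufficiently large $h$.

*Proof.* We use induction on $C$. Ignoring the labels on its spine, $C$ has the form $\lambda\vec x.\,HC_1\cdots C_m$, where either $H$ is a labelled variable, or $H$ is a labelled abstraction and $m\ge1$. Deleting the operators on the spine gives
$$|C|\le\lambda\vec x.\,|H|\,|C_1|\cdots|C_m|.$$
If $H$ is an abstraction, its label is $0$ by normality. Since $\ell_0X\le\bot X\approx\bot$, we get $|C|\le\bot$. If $H=y^k$, then $|H|\le y$, and the induction hypothesis for the $C_i$ concludes. ∎

**Proof of Theorem 4.** Let $M$ be closed and pure, and put $s=\bigsqcup_hM^{(h)}$. We have $s\le M$ and must prove $M\le s$.

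Let $M\langle u\rangle$ be the result of inserting an application of $u$ at every node of $M$. It is continuous in $u$, and $M\langle\mathsf I\rangle\approx M$.

Fix $p\in\mathcal P$, with $N$, $e_k$ and $\ell_k$ as above. Let $L_k$ be $M$ with every node labelled $k$, so that $|L_k|=M\langle\ell_k\rangle$. By Lemma 11, $L_k$ reduces to a normal $C$. Since $C^\circ=_\beta M$, Lemmas 12 and 13 give $M\langle\ell_k\rangle\le s$. As $J_{N,k}\le e_k$, we obtain
$$M\big\langle\lambda x.\,p(J_{N,k}(px))\big\rangle\le s\qquad\text{for all }k.$$
The number $N$ does not depend on $k$, and $\bigsqcup_kJ_{N,k}=\mathsf I$ by hypothesis. Therefore $M\langle\lambda x.\,p(px)\rangle\le s$. Taking the supremum over $p\in\mathcal P$ gives $M\le s$. ∎

## 5. Proof of the main theorem

With Theorems 3 and 4 available, we can follow Breuvart's strategy. The recursive bound in Lemma 14 and the term $T$ below are adapted from [Br18a].

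**Lemma 14.** Let $D$ be extensional and hyperimmune. If $z$ is a variable, $Z$ is pure and $z\sqsubseteq Z$, then $z\le Z$.

*Proof.* Build a tree of pairs $(v,U)$ with $v\sqsubseteq U$, starting from the root $(z,Z)$. By (S1), the principal head normal form of $U$ is $\lambda y_1\dots y_n.\,vU_1\cdots U_n$ with $y_i\sqsubseteq U_i$. The children of $(v,U)$ are the pairs $(y_i,U_i)$.

All the head reductions involved terminate, so the finite levels of this tree can be computed one after another. Let $g(d)$ be the largest number of children of a node at depth $d$, or $0$ if there is no such node. Then $g$ is recursive.

We show by induction on $k$ that $J_{g_d,k}\,v\le U$ for every $d$ and every node $(v,U)$ at depth $d$. The case $k=0$ holds by strictness. For the step, let $u=J_{g_{d+1},k}$, and let $n\le g(d)$ be the number of children of the node. By (3) and the induction hypothesis,
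$$\begin{aligned}
J_{g_d,k+1}\,v\le R_n(u)\,v&\approx\lambda\vec y.\,v\,(uy_1)\cdots(uy_n)\\
&\le\lambda\vec y.\,vU_1\cdots U_n\approx U.
\end{aligned}$$
At the root, (2) gives $z\approx\bigsqcup_kJ_{g,k}\,z\le Z$. ∎

**Proof of Theorem 2.** The implication 2 ⇒ 1 is immediate.

*3 ⇒ 2.* By Theorem 4, $D$ is approximable. Let $M,N$ be pure.

Suppose $M\le N$, with $C[M]$ solvable and $C[N]$ unsolvable. Then $C[N]\approx\bot$, and there are $\vec x,\vec P$ with $(\lambda\vec x.C[M])\vec P=_\beta\mathsf I$. Hence
$$\mathsf I\le(\lambda\vec x.\bot)\vec P\approx\bot.$$
So $a\approx\mathsf Ia\le\bot$ for all $a\in D$, which contradicts nontriviality. Thus $M\le N$ implies $M\sqsubseteq N$.

Conversely, we show by induction on $k$ that $M\sqsubseteq N$ implies $M^{(k)}\le N$. This is clear if $k=0$ or $M$ is unsolvable. Otherwise apply (S1) to the principal head normal form of $M$. The induction hypothesis gives $M_i^{(k)}\le N_i$, and Lemma 14 gives $z_j\le Z_j$. By η,
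$$\begin{aligned}
M^{(k+1)}&\approx\lambda\vec x\vec z.\,yM_1^{(k)}\cdots M_m^{(k)}z_1\cdots z_r\\
&\le\lambda\vec x\vec z.\,yN_1\cdots N_mZ_1\cdots Z_r\approx N.
\end{aligned}$$
Approximability now gives $M\le N$.

*1 ⇒ 3.* The theory $\mathcal H^*$ contains $\mathcal B$ and η. By Theorem 3, $D$ is approximable. In particular it is strict, and hence extensional.

Let $g$ be recursive. By (S3), choose $G$ with $G\,\underline d=_\beta\lambda u.R_{g(d)}(u)$, and put $T=\Theta(\lambda t\,i.\,G\,i\,(t\,(\mathsf S\,i)))$. Then
$$T\,\underline d\,x=_\beta\lambda y_1\dots y_{g(d)}.\ x\,(T\,\underline{d+1}\,y_1)\cdots(T\,\underline{d+1}\,y_{g(d)}).$$
By (S2), $T\,\underline0\,x$ equals $x$ in $\mathcal H^*$, and therefore in $D$. Induction on $k$ gives $(T\,\underline d\,x)^{(k)}\approx J_{g_d,k}\,x$ for all $d$. By approximability,
$$x\approx T\,\underline0\,x\approx\bigsqcup_kJ_{g,k}\,x.$$
Abstracting $x$ and using η gives (2). ∎

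**Finitarity cannot be omitted.** Order the closed term model of $\mathcal H^*$ by $\sqsubseteq$, and let $D$ be its ideal completion. Ideal completion preserves equations, and λ-algebras form an equational class. So $D$ is a model. Its theory is $\mathcal H^*$, since terms denote principal ideals.

In $D$ the element $\mathsf I$ is compact and $\bot$ is the value of $\Omega$. Each $J_{1,k}$ is strictly below $\mathsf I$, since otherwise repeated use of (S1) would give $y\sqsubseteq\Omega y$. Hence $\bigsqcup_kJ_{1,k}\ne\mathsf I$. Thus $D$ is fully abstract but not hyperimmune.

## 6. K-models and coherence spaces

An extensional K-model is a poset $E$ with an order isomorphism $(a,\alpha)\mapsto(a\to\alpha)$ from $\mathcal A_f(E)^{op}\times E$ onto $E$. Here $\mathcal A_f(E)$ is the set of finite antichains, ordered by inclusion of their downward closures. The model $D$ is the lattice of downward closed subsets of $E$, with application
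$$X\cdot Y=\{\alpha:(a\to\alpha)\in X\text{ for some }a\subseteq Y\}.$$

An extensional reflexive coherence space is likewise given by an isomorphism of webs $(!E\multimap E)\cong E$. Now $a$ ranges over finite cliques, $D$ is the set of cliques, and application is given by the same formula. In this case we order $E$ discretely, so that ${\downarrow}a=a$ and ${\downarrow}\alpha=\{\alpha\}$.

Three facts hold in both settings.

- **(W1)** ${\downarrow}(a\to\alpha)\cdot Y$ is ${\downarrow}\alpha$ if $a\subseteq Y$, and is empty otherwise.
- **(W2)** If $X\in D$ and $X\subseteq{\downarrow}(a\to\alpha)$, then $X\cdot{\downarrow}a\subseteq{\downarrow}\alpha$. Moreover, $(a\to\alpha)\in X$ if and only if $\alpha\in X\cdot{\downarrow}a$.
- **(W3)** $J_{g,k}\cdot X=\bigcup_{\beta\in X}J_{g,k}\cdot{\downarrow}\beta$.

The first two follow directly from the formula for application. For K-models, (W3) holds because application preserves unions in its first argument and abstraction is an order isomorphism. For coherence spaces it holds because the trace of $J_{g,k}$ is contained in that of the identity.

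A *$g$-chain of length $k$ from $\alpha$* is a sequence $\alpha=\alpha_0,\dots,\alpha_k$ satisfying (1) for $d<k$.

**Lemma 15.** We have $\alpha\in J_{g,k}\cdot{\downarrow}\alpha$ if and only if there is no $g$-chain of length $k$ from $\alpha$.

*Proof.* We use induction on $k$, for all $g$ and $\alpha$. For $k=0$ both statements are false.

For the step, put $n=g(0)$ and $u=J_{g_1,k}$, and write $\alpha=a_1\to\dots\to a_n\to\alpha'$. Let $X=J_{g,k+1}\cdot{\downarrow}\alpha$, a subset of ${\downarrow}\alpha$. By (W2), applied $n$ times, $\alpha\in X$ if and only if $\alpha'$ belongs to
$$X\cdot{\downarrow}a_1\cdots{\downarrow}a_n={\downarrow}\alpha\cdot(u\cdot{\downarrow}a_1)\cdots(u\cdot{\downarrow}a_n).$$
By (W1), this means that $a_i\subseteq u\cdot{\downarrow}a_i$ for all $i\le n$.

Each $a_i$ is an antichain, and $u\cdot{\downarrow}\beta\subseteq{\downarrow}\beta$ for every $\beta$. So by (W3) the last condition says that $\beta\in u\cdot{\downarrow}\beta$ for every $\beta\in a_1\cup\dots\cup a_n$. By induction, this holds exactly when no such $\beta$ starts a $g_1$-chain of length $k$. Equivalently, $\alpha$ starts no $g$-chain of length $k+1$. ∎

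**Proof of Theorem 1.** We assume, as usual, that the web is nonempty. Elements of $D$ are determined by their applicative behaviour. So (2) holds for $g$ if and only if each $\alpha$ belongs to $J_{g,k}\cdot{\downarrow}\alpha$ for some $k$.

The $g$-chains from $\alpha$ form a finitely branching tree. By Lemma 15 and König's lemma, (2) holds for $g$ if and only if no infinite sequence satisfies (1). The two definitions of hyperimmunity therefore agree. The equivalences now follow from Proposition 7 and Theorem 2, and approximability follows from Theorem 4. ∎

The same argument turns Theorem 4 into a criterion on webs: *an extensional K-model is approximable as soon as no infinite sequence satisfies (1) with $g$ constant.*

## 7. Proof of Theorem 5

Let $D$ be finitary.

*The theory is not recursively enumerable.* Let $c,z,v$ be variables. From a Turing machine $e$, compute a term $T_e$ such that $T_e\,\underline n\,v$ reduces to $c$ if $e$ halts on empty input within $n$ steps, and to $v$ otherwise. Put
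$$U_e=\lambda c\,z.\ W_{T_e,z}\,\underline0.$$
If $e$ halts, then $U_e\,c\,z=_\beta c$ by (4). If $e$ does not halt, then for every $n$ the term $U_e\,c\,z$ reduces to a term of the form $Q\,\underline n\,\underline n\,A_n\,z$. In that case Lemma 8 gives $U_e\,c\,z\le z$.

Let $\mathsf K=\lambda xy.x$ and $\mathsf K'=\lambda xy.y$, and define
$$A_e=\Theta\big(\lambda a.\,U_e\,\mathsf K\,(U_e\,\mathsf K'\,a)\big),\qquad B_e=U_e\,\mathsf K'\,A_e.$$
Then $A_e=_\beta U_e\,\mathsf K\,B_e$. If $e$ does not halt, we get $A_e\le B_e\le A_e$. If $e$ halts, then $A_e=_\beta\mathsf K$ and $B_e=_\beta\mathsf K'$, and these differ in every nontrivial model.

So $A_e\approx B_e$ if and only if $e$ does not halt. Hence $\mathrm{Th}(D)$ is not recursively enumerable, and it is neither $\lambda\beta$ nor $\lambda\beta\eta$.

*The theory is neither $\mathcal H$ nor $\mathcal H\eta$.* These two theories are $\Sigma^0_2$, being generated by $\Pi^0_1$ sets of axioms. It therefore suffices to show that $\mathrm{Th}(D)$ is $\Pi^0_2$-hard whenever it contains $\mathcal H$.

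Assume $\mathcal H\subseteq\mathrm{Th}(D)$. By Lemma 9, $V(\mathsf I,z)$ has the same Böhm tree as $\Theta\mathsf I$, so it is unsolvable. Hence $\Omega\approx V(\mathsf I,\bot)\approx\bot$, and $D$ is strict. By Lemma 9 again, the pure term $Y=\lambda f.V(f,\Omega)$ satisfies $Ya\approx\bigsqcup_na^n\bot$ for all $a\in D$.

Let $\varphi_e$ be the $e$-th partial recursive function. By (S3), compute $G_e$ such that $G_e\,\underline n=_\beta\mathsf I$ if $\varphi_e(n)$ is defined, and $G_e\,\underline n$ is unsolvable otherwise. Put
$$F_e=\lambda r\,i\,f.\ G_e\,i\,\big(f\,(r\,(\mathsf S\,i)\,f)\big),\qquad X_e=Y\,F_e\,\underline0.$$
Let $t$ be the least argument at which $\varphi_e$ is undefined, with $t=\infty$ if $\varphi_e$ is total. Unfolding gives
$$(F_e^k\bot)\,\underline0\approx\lambda f.f^{\min(k,t)}\Omega.$$
Thus $X_e\approx\bigsqcup_k\lambda f.f^k\Omega$ if $\varphi_e$ is total, and $X_e\approx\lambda f.f^t\Omega$ otherwise.

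These values differ. If they were equal, we would have $\lambda f.f^t\Omega\approx\lambda f.f^{t+1}\Omega$. This equation is not in $\mathcal H^*$, by (S1), whereas every consistent λ-theory containing $\mathcal H$ is contained in $\mathcal H^*$ [Bar, §16.2].

Fix an index $e_0$ of a total function. Then $X_e\approx X_{e_0}$ if and only if $\varphi_e$ is total, which is a $\Pi^0_2$-complete condition. ∎

## References

[Bar] H. P. Barendregt. *The Lambda Calculus: Its Syntax and Semantics.* Revised edition, North-Holland, 1984.

[BMS] C. Berline, G. Manzonetto, A. Salibra. Effective λ-models versus recursively enumerable λ-theories. *Math. Structures Comput. Sci.* 19 (2009). arXiv:0806.2264.

[Br14] F. Breuvart. On the characterization of models of $\mathcal H^*$. CSL-LICS 2014.

[Br16] F. Breuvart. On the characterization of models of $\mathcal H^*$: the semantical aspect. *Log. Methods Comput. Sci.* 12(2:4) (2016).

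[Br18a] F. Breuvart. On the characterization of models of $\mathcal H^*$: the operational aspect. arXiv:1801.05150.

[Br18b] F. Breuvart. Refining properties of filter models: sensibility, approximability and reducibility. arXiv:1801.05153.

[BMR] F. Breuvart, G. Manzonetto, D. Ruoppolo. Relational graph models at work. *Log. Methods Comput. Sci.* 14(3:2) (2018).

[CS] A. Carraro, A. Salibra. Reflexive Scott domains are not complete for the extensional lambda calculus. LICS 2009, 91–100.

[DDGH] M. Dezani-Ciancaglini, B. Dundua, P. Giannini, F. Honsell. Sensible intersection type theories. arXiv:2603.04004.

[DFH] P. Di Gianantonio, G. Franco, F. Honsell. Game semantics for untyped λβη-calculus. TLCA 1999.

[Go] X. Gouy. *Étude des théories équationnelles et des propriétés algébriques des modèles stables du λ-calcul.* PhD thesis, Université Paris 7, 1995.

[Ho] F. Honsell. Problem 22, TLCA List of Open Problems, 2007.

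[Hy] J. M. E. Hyland. A syntactic characterization of the equality in some models for the lambda calculus. *J. London Math. Soc.* (2) 12 (1976), 361–370.

[Ju] A. Jung. The classification of continuous domains. LICS 1990.

[Ma] G. Manzonetto. A general class of models of $\mathcal H^*$. MFCS 2009.

[Se] P. Selinger. Order-incompleteness and finite lambda reduction models. *Theoret. Comput. Sci.* 309 (2003), 43–63.

[Wa] C. P. Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. *SIAM J. Comput.* 5 (1976), 488–521.
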